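\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathbb L}
\newcommand{\hr}{\hat r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\title{Gravitational radiation-reaction in arbitrary dimension\\
at second post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the radiation-reaction effective action of two non-spinning point
masses through +2PN order, with exact dependence on the spacetime dimension $d$.
The main ingredients are closed forms for the 2PN mass quadrupole, the 1PN
current quadrupole and the 2PN two-body Lagrangian. They give the 2PN luminosity
of circular binaries for any $d$ and mass ratio. In $d=5$ a pole of the
quadrupole cancels against the mass tail and leaves a logarithm. In $d=7$ the
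poles renormalize a Love number.
\end{abstract}

\section{Introduction}

The quadrupole formula was extended to $d>4$ spacetime dimensions in
\cite{CDL,CDF}. Birnholtz and Hadar \cite{BH}, using the formalism of \cite{BHK},
then obtained the radiation-reaction (RR) effective action in general $d$ to the
first post-Newtonian order beyond the leading one (+1PN). For even $d$ its
leading term is
\begin{equation}
\hat S=(-1)^{\frac{n+1}{2}}\,G\,\frac{n(n+2)(n+3)}{4\,n!!\,(n+4)!!}
\int dt\;\hat I_{ij}\,\p_t^{\,n+4}I_{ij},\qquad n=d-3,
\label{LO}
\end{equation}
where $I_{ij}$ is the mass quadrupole. They listed the +2PN contributions but did
not evaluate them.

Several related results are now available. The multipoles are known in any $d$ as
integrals over the stress pseudo-tensor \cite{BDEI,HFB,ALY}, and so is the
coefficient of the mass tail \cite{AFS}. For binaries the quadrupole has been
evaluated to 3PN and 4PN \cite{BDEI,AYP,March}, and the RR force to +2PN
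\cite{LPY,BFST}. In those evaluations the dimension is a regulator, and the
results are reported at or near $d=4$. The closest is \cite{Bru}, which uses the
2PN set of moments to first order in $d-4$. The 2PN conservative dynamics was
set up for general $d$ in \cite{DJS,Chu}. In $d=5$, PN fluxes have been computed
for a scalar charge \cite{BDF}. To our knowledge, neither the gravitational RR
action nor the luminosity of a binary has been given beyond +1PN for any $d>4$.

This paper supplies both. The action is \eqref{main}, with the multipoles given by
\eqref{dL01}--\eqref{IV}. It holds for general orbits and frames. The luminosity
of circular orbits is \eqref{flux}, and it is written out for $d=5,6$ in
\eqref{P5} and \eqref{P6}. For $d=4$ we recover the known 2PN luminosity, which
serves as a check.

We work in the formal PN expansion with dimensional regularization. We treat point
masses and radiation to infinity. Finite-size effects and horizon absorption are
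separate contributions, discussed in section \ref{beyond}. Circular orbits are
unstable for $d>4$, but they provide a gauge-invariant observable, and the action
itself does not assume them.

\subsection{Method}

We separate potential and radiation modes as in \cite{GR,GRoss}, and double the
fields \cite{Galley} as in \cite{BH}. Instead of constructing a pseudo-tensor, we
place the binary in a weak vacuum wave that is regular at the origin. The term of
its Lagrangian linear in that wave defines the multipoles.

We use a variant of the ADM gauge \cite{DJS} in which the field action contains no
time derivatives through 2PN. The couplings to the wave then reduce to one-centre
Poisson equations and to integrals along the segment joining the bodies. One
genuine two-loop integral remains, in the conservative sector.

\subsection{Conventions and nomenclature}

We write $n=d-3$ (the $\hat d$ of \cite{BH}) and
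\[
D=n+2,\qquad \lambda=\frac{n+1}{n},\qquad A=\frac{3n+4}{2n},\qquad
c=n\,\mathrm{Area}(S^{n+1}).
\]
The speed of light is $1$, and the Newtonian potential is $-Gm/r^n$. The
Einstein--Hilbert prefactor is then $1/(2\lambda cG)$. The Riesz kernels are
\begin{equation}
R_1=r^{-n},\quad R_{p+1}=\frac{r^2R_p}{2p(n-2p)},\quad
-\Delta R_1=c\,\delta^D,\quad -\Delta R_{p+1}=R_p,\quad
\p_iR_{p+1}=-\frac{r_iR_p}{2p}.
\end{equation}

Body $a$ has position $\vec y_a$, and $a'$ is the other body. We set
$\vec r=\vec y_1-\vec y_2$, $\hr=\vec r/r$, $\vec v=\vec v_1-\vec v_2$,
$M=m_1+m_2$, $\mu=\nu M=m_1m_2/M$, $\delta=(m_1-m_2)/M$, and
\[
W=Gm_1m_2/r^n,\qquad U_a=W/m_a .
\]
A superscript $(a)$ marks the field generated by body $a$. A subscript $a$ marks a
field evaluated at $\vec y_a$, where self-fields vanish in dimensional
regularization. Scalar products are written $(v_1v_2)$, and $\varrho=|\vec x|$.
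The transverse-traceless (TT) projector is $\Pi$, and
$(\LL\beta)_{ij}=\p_i\beta_j+\p_j\beta_i-\frac2D\delta_{ij}\p_k\beta_k$.

The three sectors $\sigma=S,V,T$ are labelled by harmonic polynomials of degree
$\ell$:
\begin{itemize}
\item scalars $Y$;
\item vectors $Y_i$ with $x^iY_i=\p_iY_i=0$;
\item symmetric traceless tensors $Y_{ij}$ with $x^iY_{ij}=\p_iY_{ij}=0$.
\end{itemize}
Their norm is $\|Y\|^2=\bar Y(\p)\cdot Y(x)$. The average of $|Y|^2$ over the unit
sphere is $N_\ell\|Y\|^2$, with $N_\ell^{-1}=D(D+2)\cdots(D+2\ell-2)$.

A multipole is a linear functional $Q[Y]$. A hat denotes its variation along the
doubled coordinates $\hat y_a$, and $\hat Q\cdot Q=\sum_Y\hat Q[Y]\,Q[Y]$ is summed
over a real orthonormal basis. For scalars this is $\hat I_LI_L/\ell!$. Fourier
modes depend on time as $e^{-i\omega t}$.

\section{From Einstein's action to the multipole couplings}

\subsection{Near-zone action}

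Write the metric as
\begin{equation}
ds^2=-\frac{\chi^2}{\psi^2}\,dt^2+\psi^{4/n}(\delta_{ij}+h_{ij})
(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad \psi=1+\frac u2,\quad \chi=1-\frac s2 .
\end{equation}
We take $h_{ij}$ to be TT and the ADM momentum to be traceless. Eliminating the
momentum from the first-order action leaves
$N\sqrt\gamma\,(R+\mathcal K_{ij}\mathcal K^{ij})$, where $N=\chi/\psi$ and
$\mathcal K$ is the trace-free extrinsic curvature. With $\tilde\gamma=\delta+h$
one has
$N\sqrt\gamma R=\sqrt{\tilde\gamma}\,\chi(\psi\tilde R-4\lambda\tilde\Delta\psi)$.

Count $u,s\sim v^2$, $\beta\sim v^3$, $h\sim v^4$ and $\p_t\sim v$. The term
$\dot h\cdot\LL\beta$ integrates to zero, and $u=s$ at leading order. Through 2PN
the field Lagrangian is therefore
\begin{equation}
L_g=\frac1{2cG}\int d^Dx\Big[-(\delta_{ij}-h_{ij})\p_iu\,\p_js
+\frac{(1+2\lambda u)(\LL\beta)^2-(\p_kh_{ij})^2}{4\lambda}\Big].
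\label{Lg}
\end{equation}
Each body adds $-m_a[N^2-\gamma_{ij}(v_a^i+\beta^i)(v_a^j+\beta^j)]^{1/2}$. The
leading solutions are $u=s=U=\sum_aGm_aR_1(\vec x-\vec y_a)$ and
\begin{equation}
\vec\beta^{(a)}=-Gm_a\big[2\lambda\vec v_aR_1+\vec\nabla(\vec v_a\cdot\vec\nabla)R_2\big],
\qquad
\vec\beta_a=-U_a\Big[A\vec v_{a'}+\frac n2\hr\,(\hr v_{a'})\Big].
\label{beta}
\end{equation}

\subsection{Vertices and propagator}

Add a radiation field, Taylor expanded about the origin:
\[
u\to u+e,\qquad s\to s+e,\qquad \beta\to\beta+b,\qquad h\to h+k .
\]
With $K=\LL b$ and $k$ TT, the linearized vacuum equations in our gauge are
\begin{equation}
\Delta e=0,\qquad \p_ib_i=\frac Dn\dot e,\qquad \Delta b_i=-\p_i\dot e,\qquad
\Delta k_{ij}-\ddot k_{ij}=-\dot K_{ij}.
\label{vac}
\end{equation}
They imply $\p_jK_{ij}=0$ and $\Delta K_{ij}=-2\p_i\p_j\dot e$. For each harmonic
there is a regular solution with an arbitrary amplitude $\varepsilon(t)$. We need
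$k$ only at lowest order in time derivatives. The following solutions are verified
by substitution.

In the scalar sector, $e=\varepsilon Y$ and
\begin{equation}
b_i=(\fa_\ell x_i+\fb_\ell\varrho^2\p_i)\dot e,\qquad
\fa_\ell=\frac{nD+(3n+4)\ell}{n(D+2\ell)(n+\ell)},\qquad
\fb_\ell=-\frac{D^2+n\ell}{2n(D+2\ell)(n+\ell)}.
\label{Swave}
\end{equation}
For $\ell=2$ we also need
\begin{align}
K_{ij}&=\frac{2D(x_i\p_j+x_j\p_i)-(n^2+6n+4)\varrho^2\p_i\p_j-8\delta_{ij}}{nD(n+6)}\,\dot e,
\\
k_{ij}&=\frac{1}{nD(n+3)(n+6)(n+8)}\Big[\tfrac14(n^3+13n^2+46n+32)\varrho^4\p_i\p_j
\nonumber\\
&\qquad-(n^2+7n+8)\varrho^2(x_i\p_j+x_j\p_i)+4nx_ix_j+4(n+4)\varrho^2\delta_{ij}\Big]\ddot e .
\label{k2}
\end{align}
In the vector sector, $e=0$, $b_i=\varepsilon Y_i$ and
\begin{equation}
k_{ij}=-\dot\varepsilon\,
\frac{(n+\ell+3)\varrho^2(\p_iY_j+\p_jY_i)-2(\ell-1)(x_iY_j+x_jY_i)}
{2(n+\ell+1)(n+2\ell+2)} .
\label{Vwave}
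\end{equation}
In the tensor sector, $e=b=0$ and $k_{ij}=\varepsilon Y_{ij}$.

Let $\delta L$ be the part of the two-body Lagrangian linear in such a wave. The
vertex is the multipole $Q[Y]$ defined by $\int\delta L\,dt=\int\varepsilon Q[Y]\,dt$:
\begin{equation}
\delta L=\varepsilon Q^{(0)}+\dot\varepsilon Q^{(1)}+\ddot\varepsilon Q^{(2)}
\quad\Longrightarrow\quad
Q[Y]=Q^{(0)}-\dot Q^{(1)}+\ddot Q^{(2)} .
\label{Qdef}
\end{equation}
We write $I_\ell$, $J_\ell$, $T_\ell$ for the scalar, vector and tensor moments.
Changing the gauge of the wave changes $\delta L$ by a total derivative and by
multiples of the conservative equations of motion. The moments are thus gauge
invariant on shell, and the RR action is unique up to redefinitions of $\vec y_a$.
The moments with $\ell<2$ describe the conserved charges and do not radiate.

By the RR action we mean the time-odd part of the retarded exchange. Appendix
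\ref{app:far} gives
\begin{align}
\hat S&=G\sum_{\sigma,\ell\ge2}\int\frac{d\omega}{2\pi}\;
i\,\mathrm{sgn}(\omega)|\omega|^{2\ell+n}\,C^\sigma_\ell\;
\hat Q^\sigma_\ell(\omega)^*\cdot Q^\sigma_\ell(\omega),\qquad
C^\sigma_\ell=\frac{\pi N_\ell\,\mathcal R^\sigma_\ell}{2^{n+1}\Gamma(1+\frac n2)^2},
\label{kernel}\\
\mathcal R^S_\ell&=\frac{n(\ell+n)(\ell+n+1)}{\ell(\ell-1)},\qquad
\mathcal R^V_\ell=\frac{2(n+1)(\ell+n+1)}{\ell-1},\qquad
\mathcal R^T_\ell=4(n+1).
\label{R}
\end{align}
The scalar coefficients are those of \cite{BH}. The bivector notation of \cite{BH}
leaves a contraction implicit for $d>4$, so we have compared the vector sector with
it only in $d=4$, where the two agree. For odd $d$ the exchange also has a time-even
part. That part is conservative, combines with near-zone terms of order
$(2+\frac n2)$PN and higher, and is not considered here.

Scattering off the total mass multiplies the mass-quadrupole term by
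$1+\tau\,GM|\omega|^n$, where
\begin{equation}
\tau=-\frac{\pi\cot\frac{\pi n}2}{2^{n}\,\Gamma(1+\frac n2)^2}\;
\frac{n(n+1)^2(n+2)+12}{(n-1)(n+2)(n+3)} .
\label{tau}
\end{equation}
This coefficient is contained in \cite{AFS}; appendix \ref{app:far} rederives it in
our normalization. The tail is of order $+(1+\frac n2)$PN, so through +2PN it matters
only for $d=4,5$. By power counting, all other radiation-zone non-linearities start
at $+(2+\frac n2)$PN or later.

\subsection{Source non-linearities}

By \eqref{vac}, the quadratic part of \eqref{Lg} does not mix the wave with the
potential fields. The 1PN part of the particle Lagrangian is
\[
F_a=m_a\Big[\frac{v^4}8+\frac14\Big(\frac{n+4}{n}u+s\Big)v^2-\frac{u(u+s)}4
+\vec v\cdot\vec\beta\Big]_a .
\]
Since the action is stationary, the only corrections to the fields $u,s,\beta$ that
we need are the 1PN shifts of $u$ and $s$. Their kinetic term is off-diagonal, so
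they contribute $2GR_1\sum_a\p_uF_a\,\p_sF_{a'}$.

With $\bar U=U+e$ and $\bar\beta=\beta+b$, eliminating the potential fields gives
\begin{align}
L+\delta L={}&\sum_am_a\Big[\frac{v^2}2+\frac U2+e
+\frac{v^4}8+\frac D{2n}\bar Uv^2-\frac{\bar U^2}2
+\vec v\cdot\Big(\frac{\vec\beta}2+\vec b\Big)\Big]_a
\nonumber\\
&+\sum_am_a\Big[\frac{v^6}{16}+\frac A4\bar Uv^4+\frac{n^2+3n+4}{4n^2}\bar U^2v^2
+\frac{\bar U^3}4+(v\bar\beta)\Big(\frac{v^2}2+\frac Dn\bar U\Big)
+\frac{\bar\beta^2}2\Big]_a
\nonumber\\
&+\frac W8\sum_a\Big(\frac{n+4}nv_a^2-3\bar U_a\Big)\big(v_{a'}^2-\bar U_{a'}\big)
\nonumber\\
&+\int d^Dx\Big[\frac{\bar U(\LL\bar\beta)^2}{4cG}
+\frac14h_{ij}S_{ij}+\frac12k_{ij}S_{ij}\Big],
\label{Fokker}
\end{align}
where
\begin{equation}
S_{ij}=\sum_am_av_a^iv_a^j\,\delta^D(\vec x-\vec y_a)+\frac{\p_i\bar U\p_j\bar U}{cG},
\qquad h=2\lambda cG\,(-\Delta)^{-1}\Pi S .
\end{equation}
The integrals are evaluated in appendices \ref{app:wave} and \ref{app:cons}.

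\paragraph{Conservative part.}
Set $V=-W[A(v_1v_2)+\frac n2(\hr v_1)(\hr v_2)]$. Then
\begin{align}
L={}&\sum_am_a\Big(\frac{v_a^2}2+\frac{v_a^4}8+\frac{v_a^6}{16}\Big)
+W\Big[1+\sum_a\Big(\frac D{2n}v_a^2-\frac{U_a}2+\frac A4v_a^4\Big)\Big]
+V\Big(1+\frac{v_1^2+v_2^2}2\Big)
\nonumber\\
&+\frac W8\Big[\frac{3n+8}nv_1^2v_2^2+2(v_1v_2)^2+4D(\hr v_1)(\hr v_2)(v_1v_2)
\nonumber\\
&\qquad\quad+nD(\hr v_1)^2(\hr v_2)^2-(n+4)\sum_av_a^2(\hr v_{a'})^2\Big]
\nonumber\\
&+W\sum_aU_a\Big[\frac{n^2+3n+4}{4n^2}v_a^2+\frac{8+6n-2n^2-n^3}{8n^2}v_{a'}^2
+\frac{D(n+4)}8\Big((\hr v_{a'})^2-\frac{2(v_1v_2)}{n^2}\Big)\Big]
\nonumber\\
&+W\Big[\frac{U_1^2+U_2^2}4+\Big(\frac34+\kappa\Big)U_1U_2\Big].
\label{L}
\end{align}
The two-loop coefficient is
\begin{equation}
\kappa=\frac{n^4+7n^3+12n^2-8n-8}{8(n-2)^2}-\frac{3(3n+2)}{16(n-2)}\,Z,\qquad
Z=\frac{2\pi\cot\frac{\pi n}2\;\Gamma(\frac{3n}2)}{\Gamma(n)\Gamma(\frac n2)} .
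\label{kappa}
\end{equation}
It is rational for even $d$, where $Z=0$. Both the double and the simple pole at
$n=2$ cancel.

\paragraph{Coupling to the wave.}
Write $\delta L=\delta L_0+\delta L_1+\delta L_2$, following the orders in
\eqref{Fokker}. For every sector and every $\ell$,
\begin{equation}
\delta L_0=\sum_am_ae_a,\qquad
\delta L_1=\sum_am_a\Big[\Big(\frac D{2n}v_a^2-U_a\Big)e_a+(v_ab_a)\Big].
\label{dL01}
\end{equation}
The next order is
$\delta L_2=\delta L_{\rm c}+\delta L_{\rm I}+\delta L_{\rm II}+\delta L_{\rm III}+\delta L_{\rm IV}$.
Its contact part is
\begin{align}
\delta L_{\rm c}=\sum_am_a\Big\{&e_a\Big[\frac A4v_a^4+\frac{n^2+3n+4}{2n^2}U_av_a^2
-\frac\lambda2U_av_{a'}^2+\frac34U_a(U_1+U_2)+\frac{(v_a\beta_a)}n\Big]
\nonumber\\
&+(v_ab_a)\Big(\frac{v_a^2}2+\frac DnU_a\Big)+(\beta_ab_a)\Big\}.
\label{contact}
\end{align}

The next two terms vanish outside the scalar sector, and we give them for $\ell\le2$.
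Let $[pq]=p^iq^j\p_i\p_je$ and $\vec z=(\vec y_1+\vec y_2)/2$, and define
\[
\Xi=(rv_1)[rv_2]+(rv_2)[rv_1],\qquad
\Sigma=(v_1v_2)-n(\hr v_1)(\hr v_2),\qquad
\Theta=\big((rv_1)\vec v_2-(rv_2)\vec v_1\big)\cdot\vec\nabla e(\vec z).
\]
Then
\begin{align}
\delta L_{\rm I}&=W\Big\{\frac{\lambda(n+4)}{2n}\Theta
+\frac{13n+14}{12n(n-2)}r^2[v_1v_2]+\frac{2n+1}{12n}\Xi-\frac D{24n}\Sigma\,[rr]\Big\},
\label{I}\\
\delta L_{\rm II}&=-W\sum_a\Big\{\frac{7n+6}{12n(n-2)}r^2[v_av_a]
+\frac{2n+3}{6n}(rv_a)[rv_a]
\nonumber\\
&\qquad\qquad+\Big(\frac n{24}(\hr v_a)^2-\frac{n+6}{24n}v_a^2
+\frac{D^2(n+3)\,U_a}{24(n-2)(n-4)}\Big)[rr]\Big\}.
\label{II}
\end{align}

The last two terms hold for all sectors and all $\ell$. They are integrals of
polynomials along the segment $\vec x_\alpha=\vec y_1-\alpha\vec r$. Let
$\bar\alpha=1-\alpha$, $\mathcal D_a=\vec v_a\cdot\p/\p\vec y_a$, and
\[
\Phi_{ij}[f]=\int_0^1d\alpha\,f(\alpha)\,
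\big[R_1(r)K_{ij}(\vec x_\alpha)+\alpha\bar\alpha R_2(r)\Delta K_{ij}(\vec x_\alpha)\big].
\]
Then
\begin{align}
\delta L_{\rm III}&=Gm_1m_2\Big\{-\lambda v^ir^j\Phi_{ij}[1]
+\frac14\mathcal D_1\big(r^ir^j\Phi_{ij}[\alpha]\big)
+\frac14\mathcal D_2\big(r^ir^j\Phi_{ij}[\bar\alpha]\big)\Big\},
\label{III}\\
\delta L_{\rm IV}&=\frac12\sum_am_av_a^iv_a^jk_{ij}(\vec y_a)
\nonumber\\
&\quad-Wr^ir^j\int_0^1d\alpha\Big[\frac{n}{2r^2}+\frac{\alpha\bar\alpha}4\Delta
+\frac{\alpha^2\bar\alpha^2r^2}{16(n-2)}\Delta^2\Big]k_{ij}(\vec x_\alpha).
\label{IV}
\end{align}

\section{Application \& results}

\subsection{The action through +2PN}
\label{2PN}

In \eqref{kernel} the moments $I_\ell$, $J_\ell$ and $T_\ell$ first enter at
$+(\ell-2)$, $+(\ell-1)$ and $+\ell$ PN. The following terms are therefore needed.
\begin{center}
\begin{tabular}{c|cccccc}
moment&$I_2$&$I_3$&$I_4$&$J_2$&$J_3$&$T_2$\\\hline
accuracy&2PN&1PN&leading&1PN&leading&leading\\
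terms&$\delta L_{0,1,2}$&$\delta L_{0,1}$&$\delta L_0$&$\delta L_{1,2}$&$\delta L_1$&$\delta L_2$
\end{tabular}
\end{center}
All of them are given by \eqref{Qdef} and \eqref{dL01}--\eqref{IV}, with time
derivatives evaluated using \eqref{L}. Apart from $I_2$ they contain only pair
interactions, so they extend to any number of bodies.

The RR force on body $a$ is the Euler--Lagrange derivative of $\delta L$, summed over
harmonics, with $\varepsilon$ held fixed in the variation and then set to
$iG\,\mathrm{sgn}(\omega)|\omega|^{2\ell+n}C^\sigma_\ell\,Q[Y]$. For $I_2$ this amplitude
also carries the tail factor.

For the tensor quadrupole, write $Y_{ij}=C_{ikjl}x^kx^l$ with $C$ of Weyl symmetry.
Equation \eqref{IV} gives
\begin{equation}
T_2[Y]=\frac12C_{ikjl}\Big[\sum_am_av_a^iy_a^kv_a^jy_a^l-nW\hr^iz^k\hr^jz^l\Big].
\end{equation}
The second term is the gravitational stress. It has the same order as the first, and
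it is absent from the leading expression in \cite{BH}. For a binary in its
centre-of-mass frame it vanishes, and the first term depends only on the conserved
bivector $\vec r\wedge\vec v$, as also noted in \cite{Bru}. In that frame a binary
therefore emits no tensor modes through +2PN.

\subsection{Five dimensions}

At $n=2$ the mass quadrupole has a pole. There $Wr^2=GM\mu$ and
$\ddot{\vec r}=-2GM\vec r/r^4$, so the residues are
\[
\delta L_{\rm I}+\delta L_{\rm II}:\ -\tfrac56GM\mu\big([vv]+[r\ddot r]\big),\qquad
\delta L_{\rm III}:\ \tfrac5{24}GM\mu\,v^ir^j\p_i\p_j\dot e,
\]
\[
\delta L_{\rm IV}:\ -\tfrac1{240}GM\mu\,r^ir^j\p_i\p_j\ddot e .
\]
After integration by parts their sum is
$-(\frac5{12}+\frac5{48}+\frac1{240})GM\mu\,\p_i\p_je\;\p_t^2(r^ir^j)$. For any orbit,
up to a non-radiating constant, the pole of $I_2$ is therefore
$-\frac{21}{20}GM\ddot I_2/(n-2)$.

On the other hand, \eqref{tau} gives
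\begin{equation}
\tau|\omega|^n=-\frac{21}{10}\,\omega^2\Big[\frac1{n-2}+\ln\frac{|\omega|}2+\gamma_E
-\frac{173}{140}\Big]+O(n-2).
\end{equation}
The poles from the two vertices cancel the pole of the tail. For an arbitrary length
$\Lambda$, the moment
\[
I_2^{\rm ren}=I_2+\frac{21}{20}\,\frac{GM\Lambda^{2-n}}{n-2}\,\ddot I_2
\]
is finite at $n=2$. The five-dimensional action is obtained by using $I_2^{\rm ren}$
together with the tail factor
\begin{equation}
1-\frac{21}{10}GM\omega^2\Big[\ln\frac{|\omega|\Lambda}2+\gamma_E-\frac{173}{140}\Big].
\label{tail5}
\end{equation}
The dependence on $\Lambda$ cancels.

\subsection{Circular orbits}

For orbital frequency $\Omega$, define $r_0$ and the PN parameter $x$ by
\begin{equation}
x=\frac{GM}{r_0^n},\qquad \Omega^2r_0^2=nx .
\end{equation}
Both depend only on $GM$ and $\Omega$. The computations of this subsection are in
appendix \ref{app:circ}. The separation is $r=r_0(1+\rho_1x+\rho_2x^2)$, with
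\begin{align}
\rho_1&=-\frac1n+\frac{2n-1}D\nu,
\label{rho1}\\
\rho_2&=\frac{2-3n}{4n^2}+\Big[\frac{7n^3+20n^2-36n+24}{8nD}+\frac{3\kappa}D\Big]\nu
-\frac{10n^3-12n^2-n+1}{2D^2}\nu^2 .
\label{rho2}
\end{align}

The quadrupole amplitude is $\mu r_0^2(1+q_1x+q_2x^2)$. With $B=\frac D2+4n\fb_2$,
\begin{align}
q_1&=2\rho_1+B(1-3\nu)-(1-2\nu),
\\
q_2&=2\rho_2+\rho_1^2+\rho_1\big[4B(1-3\nu)+(n-2)(1-2\nu)\big]
\nonumber\\
&\quad+(n-1)\nu\delta^2\Big(\frac{n+3}4-2B\Big)
+g_{\rm c}+g_{\rm I}+g_{\rm II}+g_{\rm III}+g_{\rm IV}.
\label{q2}
\end{align}
The $g$'s are the values of the five parts of $\delta L_2$. With $s_6=1-5\nu+5\nu^2$,
\begin{align}
g_{\rm c}&=\Big[\frac{n(3n+4)}8+2n^2\fb_2\Big]s_6
+\Big[\frac{n^2+3n+4}{2n}+4D\fb_2\Big](1-4\nu+2\nu^2)
\nonumber\\
&\quad+\Big[\frac34+(3n+4)\Big(\frac1{2n}+2\fb_2\Big)\nu\Big](1-2\nu)-(n+1)\nu^2,
\nonumber\\
g_{\rm I}&=\frac{n^2+26n+24}{12(n-2)}\,\nu,\qquad
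g_{\rm II}=\frac{n(n+18)(1-2\nu)}{12(n-2)}-\frac{D^2(n+3)}{12(n-2)(n-4)},
\nonumber\\
g_{\rm III}&=\frac{7n^2+38n+32-2(11n^2+60n+48)\nu}{6D(n+6)}+\frac{3n+4}{6(n-2)},
\nonumber\\
g_{\rm IV}&=\frac{2n^2(n+7)(3n+14)\,s_6}{5D(n+3)(n+6)(n+8)}
+\frac{n(3-10\nu)}{30(n+6)}+\frac n{30(n-2)} .
\label{g}
\end{align}
The octupole modes $m=3,1$ and the current quadrupole have relative corrections
$1+o_mx$ and $1+jx$, where
\begin{align}
o_m&=3\rho_1-\frac32(n-1)\nu+\Big(\frac D2+nm^2\fb_3\Big)(1-2\nu)-1+\nu,
\label{om}\\
j&=3\rho_1-\frac32(n-1)\nu+\frac{n(n^2+8n+13)}{2(n+3)(n+6)}(1-2\nu)
+\frac{n+3}{2n}+\frac\nu2 .
\label{j}
\end{align}

The luminosity through 2PN is
\begin{align}
\frac P{P_0}={}&1+2q_1x+(q_1^2+2q_2)x^2+(4n)^{n/2}\tau\,x^{1+n/2}
+(1-3\nu)^2(w_{44}+w_{42}+w_{32})x^2
\nonumber\\
&+\delta^2x\big[w_{33}(1+2o_3x)+w_{31}(1+2o_1x)+w_{21}(1+2jx)\big]+o(x^2),
\label{flux}
\end{align}
where
\begin{equation}
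P_0=\frac{2\pi n(n+3)}{(n+4)\Gamma(1+\frac n2)^2}\,G\mu^2r_0^4\Omega^{n+5}.
\end{equation}
The weights $w_{\ell m}$ are as follows; $w_{21}$ and $w_{32}$ belong to the vector
sector.
\begin{align}
w_{33}&=\frac{81}{32}\Big(\frac32\Big)^{n+1}\frac{n(n+4)}{D(n+6)},&
w_{44}&=\frac{2^{n+8}n^2(n+4)(n+5)}{9D(n+3)(n+6)(n+8)},
\nonumber\\
w_{31}&=\frac{n^2}{96\cdot2^{n+1}D(n+6)},&
w_{42}&=\frac{2n^3(n+4)(n+5)}{9D(n+3)(n+6)^2(n+8)},
\nonumber\\
w_{21}&=\frac n{3\cdot2^{n+1}D},&
w_{32}&=\frac{2n^2(n+1)(n+4)}{D^2(n+3)(n+6)} .
\label{w}
\end{align}
Table \ref{tab} lists the coefficients in the lowest dimensions.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|ccc}
&$d=4$&$d=5$&$d=6$\\\hline
$\kappa$&$\frac12$&$\frac{45}8$&$\frac{173}4$\\
$q_1$&$-\frac{107}{42}+\frac{55}{42}\nu$&$-\frac54+\frac54\nu$&$-\frac{49}{90}+\frac{19}{30}\nu$\\
$q_2$&$-\frac{2173}{1512}-\frac{1069}{216}\nu+\frac{2047}{1512}\nu^2$
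&$\frac{42}{5(n-2)}+\frac{853}{100}+\frac{49}{240}\nu+\frac{11}{40}\nu^2$
&$\frac{284219}{11880}+\frac{30191}{792}\nu+\frac{397}{440}\nu^2$\\
$o_3$&$-4+2\nu$&$-\frac{62}{25}+\frac{171}{100}\nu$&$-\frac{20}{11}+\frac7{11}\nu$\\
$o_1$&$-\frac83-\frac23\nu$&$-\frac{18}{25}-\frac{181}{100}\nu$&$\frac8{33}-\frac{115}{33}\nu$\\
$j$&$-\frac{17}{28}+\frac57\nu$&$\frac{23}{40}-\frac25\nu$&$\frac{23}{18}-\frac{37}{18}\nu$\\
tail&$4\pi x^{3/2}$
&$-\frac{84}5x^2\big[\frac1{n-2}+\frac12\ln2x+\gamma_E-\frac{103}{140}\big]$&$0$
\end{tabular}
\caption{Coefficients entering \eqref{flux}. The last row is the term proportional to $\tau$.}
\label{tab}
\end{table}

For $n=1$, \eqref{L} is the known ADM Lagrangian \cite{DS}, and the first column of
the table gives the known mode amplitudes \cite{Blanchet}. Equation \eqref{flux}
becomes
\[
\frac P{P_0}=1-\Big(\frac{1247}{336}+\frac{35}{12}\nu\Big)x+4\pi x^{3/2}
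+\Big(-\frac{44711}{9072}+\frac{9271}{504}\nu+\frac{65}{18}\nu^2\Big)x^2,
\]
in agreement with \cite{BDIWW}. Appendix \ref{app:circ} ends with a check that holds
for all $n$.

\subsection{Beyond point masses}
\label{beyond}

The leading finite-size operator is $\frac14\sum_a\mathcal C_a(\p_i\p_j\bar U)_a^2$.
It adds
\begin{equation}
\frac{n^2(n+1)D}4\sum_a\frac{G^2\mathcal C_am_{a'}^2}{r^{2n+4}}\ \ \text{to }L,\qquad
\frac{nD}2\sum_a\frac{G\mathcal C_am_{a'}}{r^{n+4}}[rr]\ \ \text{to }\delta L .
\label{Love}
\end{equation}
For bodies of size $(Gm)^{1/n}$ this is a $+(1+\frac4n)$PN effect. It lies beyond our
order for $d\le6$, and must be added to the point-mass result for $d\ge7$.

In $d=7$ the point-mass result has two poles:
\[
\kappa\simeq-\frac{105}{n-4},\qquad
\delta L_{\rm II}\simeq-\frac{21}{4(n-4)}\,W(U_1+U_2)[rr].
\]
The numerical factors in \eqref{Love} are then $120$ and $12$. The single counterterm
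$\mathcal C_a=\frac7{16}Gm_a^2/(n-4)$ cancels both poles. This checks the two-loop
coefficient \eqref{kappa} against the quadrupole \eqref{II}. It also agrees with the
finding of \cite{KS} that Love numbers run when $\ell/n$ is a half-integer.

For $d=9,11,\dots$ only $\kappa$ has a pole. It is absorbed by $(\p_L\bar U)^2$ with
$\ell=n/2$, which does not couple to a quadratic $e$. Thus in odd $d\ge7$ the result
contains one constant per body that depends on its structure.

Horizon absorption is a separate dissipative channel and is not included. A
dimensional estimate puts it at $x^{(n+5)/n-(n+3)/2}$ relative to $P_0$. For black
holes in $d\ge5$ it must be added before evolving an orbit.

\section{Summary of results}

For even $d$, the RR action of two point masses through +2PN is
\begin{align}
\hat S=\frac{(-1)^{\frac{n+1}2}G}{n!!}\int dt\,\Big[&
\frac{n(n+2)(n+3)}{2(n+4)!!}\,\hat I_2\cdot\p_t^{n+4}I_2
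-\frac{n(n+3)(n+4)}{6(n+6)!!}\,\hat I_3\cdot\p_t^{n+6}I_3
\nonumber\\
&+\frac{n(n+4)(n+5)}{12(n+8)!!}\,\hat I_4\cdot\p_t^{n+8}I_4
+\frac{2(n+1)(n+3)}{(n+4)!!}\,\hat J_2\cdot\p_t^{n+4}J_2
\nonumber\\
&-\frac{(n+1)(n+4)}{(n+6)!!}\,\hat J_3\cdot\p_t^{n+6}J_3
+\frac{4(n+1)}{(n+4)!!}\,\hat T_2\cdot\p_t^{n+4}T_2\Big].
\label{main}
\end{align}
The moments are those of \eqref{Qdef} and \eqref{dL01}--\eqref{IV}, at the accuracy
listed in section \ref{2PN}, and they refer to the coordinates of \eqref{L}. In $d=4$
the first term carries the tail factor $1+2\pi GM|\omega|$. For odd $d$ the same six
terms enter \eqref{kernel}, with the factor \eqref{tail5} in $d=5$ and the
renormalization of section \ref{beyond} in $d\ge7$.

For circular orbits in $d=5$, where $P_0=\frac{10\pi}3G\mu^2r_0^4\Omega^7$,
\begin{align}
\frac P{P_0}={}&1+\Big(\frac{371}{512}-\frac{1331}{128}\nu\Big)x
\nonumber\\
&+\Big(\frac{524041}{19200}-\frac{84}5\gamma_E-\frac{42}5\ln2x
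-\frac{35271}{25600}\nu+\frac{434903}{6400}\nu^2\Big)x^2+o(x^2).
\label{P5}
\end{align}
In $d=6$, where $P_0=\frac{64}7G\mu^2r_0^4\Omega^8$,
\begin{equation}
\frac P{P_0}=1+\Big(\frac{14123}{2880}-\frac{5449}{240}\nu\Big)x
+\Big(\frac{1243739}{19008}-\frac{2882}{45}\nu+\frac{19379}{60}\nu^2\Big)x^2+o(x^2).
\label{P6}
\end{equation}

\appendix

\section{Integrals linear in the wave}
\label{app:wave}

For a polynomial $F$,
\begin{align}
&\int d^Dx\,F\,R_p(\vec x-\vec y_1)R_q(\vec x-\vec y_2)
\nonumber\\
&\qquad=c\sum_{l\ge0}\frac{\Gamma(p+q+l)}{\Gamma(p)\Gamma(q)\,l!}\,R_{p+q+l}(r)
\int_0^1d\alpha\,\alpha^{p+l-1}\bar\alpha^{q+l-1}\Delta^lF(\vec x_\alpha).
\label{two}
\end{align}
To see this, take $F=e^{i\vec k\cdot\vec x}$, combine the two propagators with a
Feynman parameter $\alpha$, and expand in $\alpha\bar\alpha k^2$.

Integrals with a single centre are scaleless and vanish. Those in which body 2 appears
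only through one Riesz kernel are Poisson equations about body 1. They are solved using
\begin{equation}
\Delta(r^pY_\ell)=p(p+2\ell+n)\,r^{p-2}Y_\ell
\label{one}
\end{equation}
for a harmonic polynomial $Y_\ell$. For a constant traceless $t_{ij}$ we also use
\begin{equation}
\Pi(tR_p)_{ij}=t_{ij}R_p+2t_{k(i}\p_{j)}\p_kR_{p+1}
-\frac{\delta_{ij}t_{kl}\p_k\p_lR_{p+1}}{n+1}
+\frac{t_{kl}\p_i\p_j\p_k\p_lR_{p+2}}\lambda .
\label{proj}
\end{equation}

\paragraph{Term I.}
From \eqref{beta}, $\p_j(\LL\beta)_{ij}=2\lambda cG\sum_am_av_a^i\delta^D(\vec x-\vec y_a)$
and $\p_i\beta_i=\frac Dn\dot U$. Integrating by parts with $\Delta e=0$ gives
\[
\frac1{4cG}\int e(\LL\beta)^2=-\lambda\sum_am_ae_a(v_a\beta_a)
+\frac1{2cG}\int\Big[\beta^i\beta^j\p_i\p_je+\frac{n+4}n\dot U\beta^i\p_ie\Big].
\]
The first term is included in \eqref{contact}, where it changes the coefficient $D/n$
of $(v_a\beta_a)$ to $1/n$. By \eqref{two}, the $\beta\beta$ term equals
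\begin{align*}
&Gm_1m_2\,\p_i\p_je\,\big[4\lambda^2v_1^iv_2^jR_2
+2\lambda(v_1^iv_2^k+v_2^iv_1^k)\p_j\p_kR_3+v_1^kv_2^l\p_i\p_j\p_k\p_lR_4\big]\\
&\qquad=W\Big[\Big(4\lambda^2-\lambda+\frac1{12}\Big)\frac{r^2[v_1v_2]}{2(n-2)}
+\Big(\frac\lambda4-\frac1{24}\Big)\Xi-\frac{\Sigma[rr]}{48}\Big].
\end{align*}
The $\dot U\beta$ term equals $(n+4)/2n$ times
\begin{align*}
&Gm_1m_2\,\mathcal D_1\Big\{-2\lambda R_2\,\vec v_2\cdot\vec\nabla e(\vec z)
-\frac14\mathcal D_2\big[R_2\,\vec r\cdot\vec\nabla e(\vec z+\vec r/6)\big]\Big\}
+(1\leftrightarrow2)\\
&\qquad=W\Big[\lambda\Theta-\Big(\lambda-\frac1{12}\Big)\frac{r^2[v_1v_2]}{n-2}
-\frac\Xi{12}-\frac{\Sigma[rr]}{24}\Big].
\end{align*}
The two add up to \eqref{I}.

\paragraph{Term II.}
The variation of $\frac14\int hS$ is $\frac12\int h\,\delta S$. Up to terms that $\Pi$
annihilates, $\delta S_{ij}=-2U\p_i\p_je/cG$. Hence
\[
\delta L_{\rm II}=-2\lambda G\sum_am_a\int S_{ij}H_{ij}(\vec x-\vec y_a),\qquad
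H=\Pi(R_2\,\p\p e).
\]
With $e_{ij}=\p_i\p_je$, equation \eqref{proj} gives
\[
H_{ij}(\vec r)=\frac{R_1}{48(n+1)}\Big[\frac{2(7n+6)}{n-2}r^2e_{ij}
+4(2n+3)r_{(i}e_{j)k}r^k+\big(n^2\hr_i\hr_j-(n+6)\delta_{ij}\big)[rr]\Big].
\]
The matter part of $S$ gives the velocity terms of \eqref{II}. The self-stresses
$\p U^{(a)}\p U^{(a)}$ are spherically symmetric and have no TT part. After an
integration by parts, the mixed stress gives
\[
4\lambda G^2m_1^2m_2\,(-\Delta)^{-1}\big[H_{ij}\p_i\p_jR_1\big]+(1\leftrightarrow2),\qquad
H_{ij}\p_i\p_jR_1=\frac{n^2D^2(n+3)}{48(n+1)(n-2)}\frac{[rr]}{r^{2n+2}} .
\]
By \eqref{one}, $\Delta(r^{-2n}[rr])=2n(n-4)r^{-2n-2}[rr]$. This yields the last term
of \eqref{II}.

\paragraph{Terms III and IV.}
These are $\int UK_{ij}\p_j\beta_i/cG$ and $\frac12\int k_{ij}S_{ij}$. Trade
derivatives of the kernels for derivatives with respect to $\vec y_a$ and apply
\eqref{two}. Since $K$ and $k$ are TT, a derivative contracted with them acts only on
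$R_p(r)$. In such contractions one may use
\[
\p_i\p_jR_2\to\frac n2\hr_i\hr_jR_1,\qquad
\p_i\p_jR_3\to\frac18r_ir_jR_1,\qquad
\p_i\p_jR_4\to\frac1{24}r_ir_jR_2 .
\]
The sums terminate because $\Delta^2K=0$ and $\Delta^3k=0$. The $R_1$ part of
\eqref{beta} gives the first term of \eqref{III}, and the $R_2$ part gives the other
two. The mixed stress gives the integral in \eqref{IV}.

\section{Conservative integrals}
\label{app:cons}

\paragraph{Velocity-dependent terms.}
With $\vec r$ temporarily measured from body 1,
\[
(\LL\beta^{(1)})_{ij}=\frac{DGm_1}{r^{n+1}}
\big[v_1^i\hr^j+v_1^j\hr^i+(n\hr^i\hr^j-\delta^{ij})(\hr v_1)\big].
\]
Its square is proportional to $2v_1^2+n(n+3)(\hr v_1)^2$, and its contraction with
$\hr^j$ is proportional to $v_1^i+n\hr^i(\hr v_1)$. Let
$t_{ij}=v_1^iv_1^j-\delta_{ij}v_1^2/D$ and
\[
E=\frac{nD^2(n+3)\,t_{\hr\hr}}{8(n+1)(n-2)} .
\]
Using \eqref{one}, after an integration by parts in the second line, we find
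\begin{align*}
\frac1{4cG}\int U^{(2)}(\LL\beta^{(1)})^2
&=-WU_2\Big[\frac{D(n+1)(n+4)}{8n^2}v_1^2+E\Big],\\
\frac1{2cG}\int U^{(1)}\LL\beta^{(1)}\cdot\LL\beta^{(2)}
&=WU_2\Big[\Big(2\lambda^2-\frac{3n+2}{4n}\Big)(v_1v_2)+\frac D2(\hr v_1)(\hr v_2)\Big].
\end{align*}
By \eqref{proj}, the matter stress of body 1 generates
\[
h^{(1)}_{ij}=\frac{Gm_1}{r^n}\Big[\frac{t_{ij}}2+D\hr_{(i}t_{j)k}\hr^k
+\frac{nD\hr_i\hr_j-(n+4)\delta_{ij}}4\,t_{\hr\hr}\Big].
\]
Its coupling to body 2 is $\frac12m_2v_2^iv_2^jh^{(1)}_{ij}$, counted once. Its
coupling to the mixed stress is
\[
-m_2(-\Delta)^{-1}\big[h^{(1)}_{ij}\p_i\p_jU^{(1)}\big]=WU_2E,
\]
which cancels the $E$ term above. Adding the mirror images of the $WU_2$ terms and
the algebraic terms of \eqref{Fokker} gives \eqref{L}, apart from $\kappa$.

\paragraph{The two-loop term.}
Let $\varphi_a=R_1(\vec x-\vec y_a)$ and
$\langle F,F'\rangle=c^{-1}\int F(-\Delta)^{-1}F'$. We set $r=1$ after
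differentiating. The mixed stress coupled to itself gives
\[
\kappa=\frac\lambda2\langle\Pi s,s\rangle,\qquad
s_{ij}=2\p_{(i}\varphi_1\p_{j)}\varphi_2 .
\]
The only integral not covered by \eqref{one} is
$Z=c^{-1}\int\p_i(\varphi_1^2)\p_i(\varphi_2^2)$. Riesz's convolution formula gives
\[
Z=-\frac1c\,\Delta\Big[\frac{\pi^{D/2}\Gamma(1-\frac n2)^2\Gamma(\frac{3n}2-1)}
{\Gamma(n)^2\Gamma(2-n)}\,r^{2-3n}\Big],
\]
which reduces to the value in \eqref{kappa}.

Put $t=\p_i\varphi_1\p_i\varphi_2$ and $a_{ij}=2\p_{[i}(\varphi_1\p_{j]}\varphi_2)$.
Since $(-\Delta)^{-1}t=\frac12(\varphi_1+\varphi_2-\varphi_1\varphi_2)$,
\[
\langle t,t\rangle=\frac12-\frac Z8,\qquad
\langle a,a\rangle=\frac2c\int\varphi_1^2(\p\varphi_2)^2+2\Big(\frac12+\frac Z8\Big)
=1-\frac{3Z}4 .
\]
Also $\langle s,s\rangle=4\mathcal P-\langle a,a\rangle$, where
$\mathcal P=\langle\p_i\varphi_1\p_j\varphi_2,\p_i\varphi_1\p_j\varphi_2\rangle$.

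To reduce $\mathcal P$, use for each body
\[
2\p_i\varphi_a(x)\p_i\varphi_a(x')=\Delta_{y_a}[\varphi_a(x)\varphi_a(x')]
+c\,\big[\delta^D(x-y_a)\varphi_a(x')+(x\leftrightarrow x')\big].
\]
This gives
\[
\mathcal P=\frac14\Delta^2\mathcal I-\frac n{n-2}-\frac{3n-2}{2(n-2)},\qquad
\mathcal I(r)=\langle\varphi_1\varphi_2,\varphi_1\varphi_2\rangle .
\]
The function $\mathcal I$ is the Fourier transform of the two-loop kite integral. The
integration-by-parts identity of \cite{CT} reads, in position space,
\[
(n-2)\,\mathcal I=\frac2c\,(R_1R_2)*R_1^2-2R_2(-\Delta)^{-1}R_1^2 .
\]
Applying $\Delta^2$ and using $\Delta(R_1R_2)=(n-1)R_1^2$, we obtain
\[
\Delta^2\mathcal I=-\frac{2(n-1)Z}{n-2}+\frac{2(3n-2)(3n-4)}{(n-2)^2},\qquad
\mathcal P=-\frac{(n-1)Z}{2(n-2)}+\frac{2n^2-3n+2}{(n-2)^2}.
\]

Finally, replace $s$ by $\tilde s_{ij}=s_{ij}-\delta_{ij}t$, which has the same TT
part. Its divergence is
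$f_i=cn\hr_i[\delta^D(\vec x-\vec y_1)-\delta^D(\vec x-\vec y_2)]$, and its transverse
trace is $p=-nt+(-\Delta)^{-1}\p_if_i$. Expanding the projector,
\[
\langle\Pi s,s\rangle=\langle s,s\rangle+(n-2)\langle t,t\rangle
-2\langle f,(-\Delta)^{-1}f\rangle+\langle\p f,\Delta^{-2}\p f\rangle
-\frac{\langle p,p\rangle}{n+1}.
\]
The new terms are
\[
\langle f,(-\Delta)^{-1}f\rangle=-\frac{n^2}{n-2},\qquad
\langle\p f,\Delta^{-2}\p f\rangle=\frac{n^2(n-3)}{4(n-2)},
\]
\[
\langle t,(-\Delta)^{-1}\p f\rangle=\frac{n(n-1)}{2(n-2)},\qquad
\langle p,p\rangle=-n^2\Big[\frac Z8+\frac{n+3}{4(n-2)}\Big].
\]
Collecting them gives \eqref{kappa}.

\section{The radiation zone}
\label{app:far}

\paragraph{Normalization.}
For conserved sources the retarded exchange is
$\lambda cG\,\hat\tau^*\Pi\tau/[k^2-(\omega+i0)^2]$, where $\tau_{ij}$ is the total
stress. After the multipole expansion, terms that cancel the denominator are scaleless.
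We may thus set $|\vec k|=|\omega|$ in the numerator and average over directions, with
the remaining factor
\[
\frac cn\,\mathrm{Im}\!\int\!\frac{d^Dk}{(2\pi)^D}\frac1{k^2-(\omega+i0)^2}
=\frac{\pi\,\mathrm{sgn}(\omega)|\omega|^n}{2^{n+1}\Gamma(1+\frac n2)^2}.
\]
The TT tensors on the sphere of directions are spanned by $\Pi\mathcal B$, with
$\mathcal B$ as below. The mean squares in the table, in units of the mean of $Y^2$,
are the standard norms of tensor harmonics (see appendix B of \cite{BH}) and of
derivatives of harmonic polynomials.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
&$\mathcal B_{ij}$&$(\Pi\mathcal B)^2$&$\mathcal B^2$\\\hline
$S$&$\p_i\p_jY$&$\frac n{n+1}\ell(\ell-1)(\ell+n)(\ell+n+1)$&$\ell(\ell-1)(2\ell+n)(2\ell+n-2)$\\
$V$&$\p_iY_j+\p_jY_i$&$2(\ell-1)(\ell+n+1)$&$2(\ell-1)(2\ell+n)$\\
$T$&$Y_{ij}$&$1$&$1$
\end{tabular}
\end{center}

Average plane waves over directions with polarization $\Pi\mathcal B$. The
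lowest-degree harmonic component of $\Pi\mathcal B$ is $\mathcal B$ times the ratio of
the two mean squares. The average of a degree-$l$ harmonic against
$e^{i\omega\hat k\cdot\vec x}$ is $N_l(i\omega)^l$ times that harmonic at $\vec x$, to
lowest order in $\vec x$. This fixes the leading term of the gauge-invariant field
$R_{0i0j}=-\frac12\ddot h_{ij}$.

For the waves \eqref{Swave}--\eqref{Vwave} and the tensor wave, that leading term is
$-\varepsilon\mathcal B$, $\frac12\dot\varepsilon\mathcal B$ and
$-\frac12\ddot\varepsilon\mathcal B$ respectively. Comparing, a polarization of unit
mean square corresponds to a $Y$ of unit mean square with
\[
|\varepsilon|^2=\frac{N_\ell^2\,\omega^{2\ell}\,\mathcal R^\sigma_\ell}{4(n+1)},
\]
where $\mathcal R$ is given by \eqref{R}. The coupling of this wave is
$\frac12\int\tau_{ij}h_{ij}=\varepsilon Q[Y]$. Summing over polarizations, and
rescaling the basis to $\|Y\|=1$, gives \eqref{kernel}.

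\paragraph{Tail.}
Scalar-type perturbations of the Tangherlini metric, with $f=1-2GM/\varrho^n$, obey
$f(f\Psi')'+(\omega^2-\mathcal V)\Psi=0$ \cite{KI}. For $\ell=2$ and to first order in
$M$, the potential of \cite{KI} is
\[
\mathcal V=\frac f{\varrho^2}\Big[\Big(2+\frac n2\Big)^2-\frac14
-(1-f)\Big(\frac{(n+1)(7n-1)}4+\frac{n(n+1)^2D}{n+3}\Big)\Big].
\]
The function $\sqrt f\,\Psi$ then solves the flat radial equation with the extra
potential
\[
\delta\mathcal V=\frac{2GM}{\varrho^n}\Big[\frac1{\varrho^2}
\Big(2D-2n(n+1)-\frac{n(n+1)^2D}{n+3}\Big)-2\omega^2\Big].
\]

For generic $n$, the $M$-dependent terms of the regular solution are distinguished by
their powers of $\varrho^{-n}$. They belong to the potential fields, so $\varepsilon$ is
the amplitude of the $M$-independent series. By variation of parameters,
$|\varepsilon|^2$ at fixed amplitude at infinity changes by the factor
\[
1+\pi\int_0^\infty d\varrho\;\varrho\,\delta\mathcal V\,
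J_\eta(\omega\varrho)Y_\eta(\omega\varrho),\qquad \eta=2+\frac n2,
\]
where $J_\eta,Y_\eta$ are Bessel functions and the integral is analytically continued
in $n$. By reciprocity this factor also multiplies the emitted power. The
Weber--Schafheitlin integral
\[
\int_0^\infty t^{-s}J_\eta Y_\eta\,dt=-\tan\frac{\pi s}2\;
\frac{\Gamma(s)\,\Gamma(\eta+\frac{1-s}2)}{2^s\,\Gamma(\frac{1+s}2)^2\,\Gamma(\eta+\frac{1+s}2)}
\]
at $s=n\pm1$ gives \eqref{tau}.

\section{Evaluation on circular orbits}
\label{app:circ}

\paragraph{Orbit.}
At $t=0$ place the bodies on the first axis at $X_1=r_0(m_2\rho/M+\zeta)$ and
$X_2=r_0(-m_1\rho/M+\zeta)$. Their velocities are $\Omega X_a$ along the second axis.
The equations of motion state that $L$ is stationary in $\rho$ and $\zeta$. Since
$\zeta=O(x)$, the terms needed from \eqref{L} are $L/\mu=xf_0+x^2f_1+x^3f_2$, with
\begin{align*}
f_0&=\frac n2\rho^2+\rho^{-n}+\frac{n\zeta^2}{2\nu},\\
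f_1&=\frac{n^2(1-3\nu)}8\rho^4+\frac{D+n\nu}2\rho^{2-n}-\frac12\rho^{-2n}
+\frac{n\delta\zeta}2\big(\rho^{1-n}-n\rho^3\big),\\
f_2&=\frac{n^3s_6}{16}\rho^6+\frac n8\big[(3n+4)(1-2\nu)-n\nu^2\big]\rho^{4-n}\\
&\quad+\Big[\frac{n^2+3n+4}{4n}-\frac{n(n+6)}8\nu\Big]\rho^{2-2n}
+\Big[\frac14+\Big(\frac14+\kappa\Big)\nu\Big]\rho^{-3n}.
\end{align*}
Stationarity gives $\zeta=\frac12(n-1)\nu\delta\,x+O(x^2)$ and \eqref{rho1}--\eqref{rho2}.

\paragraph{Modes.}
Only harmonics invariant under the $O(n)$ acting on the transverse coordinates
$\vec x_\perp$ can couple. Let $w=x^1+ix^2$ and $\vec\xi=(-x^2,x^1,\vec0)$. The
non-static harmonics that we need are:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cc}
&$Y$&$\|Y\|^2$\\\hline
$S$, $m=\ell$&$w^m$&$2^mm!$\\
$S$, $m=\ell-2$&$w^m\big(|w|^2-\frac{2(m+1)}nx_\perp^2\big)$&$2^{m+2}(m+1)!\,\frac{n+2m+2}n$\\
$V$, $m=\ell-1$&$w^m\vec\xi+\frac{im}nw^{m-1}(x_\perp^2\vec\nabla w-w\vec x_\perp)$&$2^mm!\,(m+2)\frac{n+m}n$
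\end{tabular}
\end{center}
By \eqref{kernel}, each pair $\pm m$ radiates the power
$2GC^\sigma_\ell(m\Omega)^{2\ell+n+1}|Q[Y]|^2/\|Y\|^2$. At leading order
$I_\ell=\sum_am_aX_a^\ell$ and $J_\ell=\Omega\sum_am_aX_a^{\ell+1}$. This gives $P_0$ and
the weights \eqref{w}.

\paragraph{Corrections.}
The moment $Q[Y]$ at $t=0$ is $\delta L$ evaluated with $\varepsilon=1$ and
$\p_t\to-im\Omega$ on the wave. For scalars, \eqref{dL01} gives
\[
I_\ell=\sum_am_a\Big[X_a^\ell+\Big(\frac D{2n}+m^2\fb_\ell\Big)\Omega^2X_a^{\ell+2}
-U_aX_a^\ell\Big].
\]
Inserting $\rho$ and $\zeta$ yields $q_1$, $o_m$ and the terms of \eqref{q2} other than
the $g$'s.

For $Y=w^2$ one has $[rr]=2r^2$, $[v_av_b]=-2\Omega^2X_aX_b$ and $\Xi=\Theta=0$. At the
point $X$ of the first axis,
\begin{gather*}
b^2=4\fb_2\Omega X^3,\qquad K^{12}=-\frac{4(n+4)\Omega X^2}{D(n+6)},\qquad
\p_2K^{11}=\frac{16\Omega X}{D(n+6)},\qquad \Delta K^{12}=-8\Omega,\\
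k^{11}=-\frac{2\Omega^2X^4}{(n+6)(n+8)},\qquad
k^{22}=\frac{2(n^2+13n+38)\Omega^2X^4}{D(n+3)(n+6)(n+8)},\\
\Delta k^{11}=-\frac{8\Omega^2X^2}{n+6},\qquad \Delta^2k^{11}=-16\Omega^2 .
\end{gather*}
For $r=1$ the midpoint is at $-\delta/2$. The segment averages of $X^2$, $X^4$ and
$\alpha\bar\alpha X^2$ are $\frac13-\nu$, $\frac15s_6$ and $\frac1{20}-\frac\nu6$.
Substitution in \eqref{contact}--\eqref{IV} gives \eqref{g}.

For the current quadrupole,
\[
b^2=K^{12}X=X^2,\qquad \p_2K^{11}=-2,\qquad k^{11}=0,\qquad
k^{22}=-\frac{(n+5)\Omega X^3}{(n+3)(n+6)} .
\]
Then $\delta L_{\rm III}=-\frac12\lambda W\Omega r^2(X_1+X_2)$. Adding the contact terms
and $\delta L_{\rm IV}$ gives \eqref{j}.

\paragraph{A check for all $n$.}
For $\ell=1$ one has $K=k=0$, and $I_1[w]=0$ is the centre-of-mass condition. Solving it
with \eqref{dL01} and \eqref{contact} gives the $x^2$ coefficient of $\zeta$ as
\[
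\nu\delta\Big[\frac{3n^2}8+\frac{3n}4-\frac34+\frac1{2n}
+\nu\Big(\frac{n-3n^2}2+\frac{(2n-1)(5n+1)}{2D}\Big)\Big].
\]
The same value follows from $\p L/\p\zeta=0$ when all terms of \eqref{L} are kept.

\end{document}
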